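# A short proof that elastic time reversal converges in the sharp observation time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsnelson and Nguyen proved that the time reversal Neumann series for thermoacoustic tomography in an isotropic elastic medium converges under the sharp visibility condition. We give a proof that uses no unique continuation theorem for the elastic wave equation, no distance peeling, and no Korn inequality in an exterior domain. If the error operator were not a contraction, the Lamé operator would have a smooth, compactly supported eigenfunction. An integration by parts with a Gaussian weight shows that it has none.

## 1. The theorem

Let $\lambda,\mu$ be smooth, positive and bounded on $\mathbb R^3$, with $\inf\mu>0$. (Smoothness is implicit in [KN], whose proof uses propagation of singularities for smooth coefficients.) For a real vector field $f$ put
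$$
\varepsilon(f)=\tfrac12(\nabla f+\nabla f^T),\qquad
\sigma(f)=\lambda(\operatorname{div}f)I+2\mu\,\varepsilon(f),\qquad
Lf=-\operatorname{div}\sigma(f).
$$
Thus $L=-\Delta^*$ in the notation of [KN]. Set
$$
\|f\|_{H(U)}^2=\int_U\sigma(f):\varepsilon(f)\,dx,\qquad
E_U(u,t)=\|u(t)\|_{H(U)}^2+\|u_t(t)\|_{L^2(U)}^2 .
$$
For bounded $U$, the norm $\|\cdot\|_{H(U)}$ on $H^1_0(U)$ is equivalent to the $H^1$ norm. This follows from Poincaré's inequality and the identity $2\|\varepsilon(f)\|_{L^2}^2=\|\nabla f\|_{L^2}^2+\|\operatorname{div}f\|_{L^2}^2$.

For $h\in H^1(U)$ let $P_Uh=h-\phi$, where $L\phi=0$ in $U$ and $\phi=h$ on $\partial U$. Since $\phi$ is $H(U)$-orthogonal to $H^1_0(U)$,
$$
\|P_Uh\|_{H(U)}\le\|h\|_{H(U)}. \tag{1}
$$

Fix $T>0$ and bounded domains $\Omega_0\Subset\Omega$, regular enough for boundary traces to be defined. For $f\in H^1_0(\Omega_0)$, the *wave of $f$* is the solution of
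$$
u_{tt}+Lu=0\ \text{ in }\mathbb R\times\mathbb R^3,\qquad u(0)=f,\quad u_t(0)=0 .
$$
The data are $g=\Lambda f=u|_{[0,T]\times\partial\Omega}$. Time reversal is the operator $Ag=P_{\Omega_0}v(0)$, where $v$ is the finite energy solution of
$$
v_{tt}+Lv=0\ \text{ in }(0,T)\times\Omega,\qquad v|_{[0,T]\times\partial\Omega}=g,\qquad v(T)=\phi,\quad v_t(T)=0,
$$
with $L\phi=0$ in $\Omega$ and $\phi|_{\partial\Omega}=g(T)$.

Let $c_p=\sqrt{\lambda+2\mu}$ and $c_s=\sqrt\mu$. A *ray* is a unit speed geodesic $\gamma:\mathbb R\to\mathbb R^3$ of $c_p^{-2}dx^2$ or of $c_s^{-2}dx^2$. The hypothesis of [KN] is that each ray with $\gamma(0)\in\Omega$ hits $\partial\Omega$ at times $\tau_-<0<\tau_+$, leaves there for good, and satisfies $\min(\tau_+,-\tau_-)<T$. We need only the following immediate consequence, which is also drawn in [KN].

> **(V)** If $\gamma$ is a ray with $\gamma(0)\in\overline{\Omega_0}$, then $\gamma(T)\notin\overline\Omega$ or $\gamma(-T)\notin\overline\Omega$.

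**Theorem.** *Assume (V). Then $K=I-A\Lambda$ has norm less than $1$ on $\big(H^1_0(\Omega_0),\|\cdot\|_{H(\Omega_0)}\big)$. Consequently $f=\sum_{j\ge0}K^jAg$.*

### Previous results

Stefanov and Uhlmann [SU1, SU2] introduced this series for the scalar wave equation and proved its convergence in the sharp time. Tittelfitz [Ti] treated elasticity for large $T$, assuming $\sup c_p<3\inf c_s$ and a condition on the gradients of the coefficients. Katsnelson and Nguyen [KN] removed these restrictions. Theirs is the only proof of the full theorem that I know of. It has four parts:

1. The energy comparison of [SU1, Ti].
2. An estimate with a compact error term, from propagation of singularities and the closed graph theorem (compare [CO]).
3. Injectivity of $f\mapsto(u(T),u_t(T))|_{\Omega^c}$, which removes the error term. This is proved by "distance peeling", an infinite sequence of applications of sharp unique continuation for elastic waves [EINT]. That theorem rests on Tataru's Carleman estimates [Ta].
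4. Korn's inequality outside $\Omega$, with no boundary condition on $\partial\Omega$.

The proofs in [SU1] and [Ti] also depend on hyperbolic unique continuation.

### What is new

The contribution is a proof without parts 3 and 4. The ideas of parts 1 and 2 are kept, and are proved below in the form we need.

In place of the exterior Cauchy data, we observe only the velocity $u_t$ on an open set $D$ of space-time. Its norm is bounded directly by the exterior energy, so part 4 disappears.

The kernel of this observation is finite dimensional and invariant under $L$. Part 3 therefore reduces to excluding compactly supported eigenfunctions, which takes only calculus. The passage from invisible solutions to an eigenfunction is a device from control theory, due to Bardos, Lebeau and Rauch [BLR]. See [LLTT] for its use with space-time observation sets.

No lemma of [KN] and no unique continuation theorem is quoted.

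## 2. Two standard facts

We use finite propagation speed and propagation of singularities, as [KN] does. The appendix recalls the proof of the first and reduces the second to its scalar case.

**Energy and finite speed.** The operator $L$ is self-adjoint and nonnegative on $L^2(\mathbb R^3)$, with form domain $H^1$. So the wave $u(t)=\cos(t\sqrt L)f$ is defined for every $f\in L^2$. It is even in $t$, and $\|u(t)\|_{L^2}\le\|f\|_{L^2}$.

If $f\in H^1$, then $u\in C(\mathbb R;H^1)\cap C^1(\mathbb R;L^2)$ and $E_{\mathbb R^3}(u,t)$ is constant. There is $c>0$, depending only on $\lambda,\mu$, such that for every nonempty $F\subset\mathbb R^3$,
$$
E_{\{x:\ \operatorname{dist}(x,F)>c(t-t_0)\}}(u,t)\le E_{\mathbb R^3\setminus\overline F}(u,t_0),\qquad t\ge t_0. \tag{2}
$$
In particular, $u(t)$ is supported within distance $c|t|$ of $\operatorname{supp}f$. By mollification, this support property also holds for $f\in L^2$.

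**Propagation of singularities** ([Hö, Theorem 26.1.4]; for systems see [Hi, Chapter 8] or the appendix). Write $WF^k(u)$ for the set of nonzero covectors at which $u$ is not microlocally in $H^k$.

*Let $Q$ be a square system of differential operators with smooth coefficients and principal symbol $qI$, where $q$ is real and scalar. If $Qu=0$, then $WF^k(u)$ is contained in $\{q=0\}$ and is invariant under the Hamilton flow of $q$.*

## 3. The proof

**Lemma 1.** *If $f\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ and $Lf=\kappa f$ with $\kappa\in\mathbb R$, then $f=0$.*

This is a very special case of unique continuation for the static Lamé system [DR, AITY]. Compact support allows a direct proof. We adjoin the divergence as in [AITY], and use the Gaussian weight of Trèves [Tr].

*Proof.* Put $d=\operatorname{div}f$ and $W=(f,d)$. Write $\mathcal O$ for terms bounded pointwise by $C(|W|+|\nabla W|)$. By the product rule,
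$$
-Lf=\mu\Delta f+(\lambda+\mu)\nabla d+d\,\nabla\lambda+2\varepsilon(f)\nabla\mu=\mu\Delta f+\mathcal O,
$$
$$
-\operatorname{div}Lf=\Delta(\lambda d)+2\sum_{i,j}\partial_i\partial_j(\mu\,\partial_if_j)=(\lambda+2\mu)\Delta d+2\nabla\mu\cdot\Delta f+\mathcal O .
$$
The left sides equal $-\kappa f$ and $-\kappa d$. The first line gives $\Delta f=\mathcal O$, and the second then gives $\Delta d=\mathcal O$. Hence
$$
|\Delta W|^2\le C_0\big(|W|^2+|\nabla W|^2\big). \tag{3}
$$

For $\rho\ge1$ let $\|\cdot\|$ be the norm of $L^2(e^{\rho|x|^2/2}dx)$. In this space the formal adjoints of $\partial_j$ and $\Delta$ are $a_j=-\partial_j-\rho x_j$ and $\Delta^\dagger=\sum_ja_j^2$. Their commutators are
$$
[a_j,\partial_k]=\rho\,\delta_{jk},\qquad [\Delta^\dagger,\Delta]=2\rho\sum_j(a_j\partial_j+\partial_ja_j).
$$
Applying these to $W$ and pairing with $W$ gives
$$
\|\partial_jW\|^2=\|a_jW\|^2+\rho\|W\|^2,\qquad
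\|\Delta W\|^2=\|\Delta^\dagger W\|^2+2\rho\sum_j\big(\|\partial_jW\|^2+\|a_jW\|^2\big).
$$
Therefore
$$
\|\Delta W\|^2\ge2\rho\|\nabla W\|^2\ge\rho\big(\|W\|^2+\|\nabla W\|^2\big).
$$
For $\rho>C_0$, this and (3) force $W=0$. ∎

Now define
$$
D=\{(t,x):\ T<t<T+1,\ \operatorname{dist}(x,\Omega)>c(t-T)\},\qquad Mf=u_t|_D,
$$
where $u$ is the wave of $f$. The set $D$ is only a tool of the proof; no data after time $T$ are used. The map $M$ is continuous from $L^2(\mathbb R^3)$ to distributions on $D$. Hence
$$
X=\{f\in L^2(\mathbb R^3):\ \operatorname{supp}f\subset\overline{\Omega_0},\ Mf\in L^2(D)\}
$$
is a Banach space with norm $\|f\|_{L^2}+\|Mf\|_{L^2(D)}$. It contains $H^1_0(\Omega_0)$.

**Lemma 2.** *Assume (V). Every $f\in X$ belongs to $H^1(\mathbb R^3)$. If moreover $Mf=0$, then $f$ is smooth.*

*Proof.* Let $q_j=c_j^2|\xi|^2-\tau^2$ for $j=p,s$. The principal symbol of $\partial_t^2+L$ acts as $q_p$ on $\xi$ and as $q_s$ on $\xi^\perp$. Following [De], we multiply by an operator with the two roles exchanged:
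$$
Q=\big(\partial_t^2-(c_p^2+c_s^2)\Delta-L\big)\big(\partial_t^2+L\big).
$$
Then $Qu=0$, and $Q$ has principal symbol $q_pq_sI$. At a nonzero covector with $q_pq_s=0$ we have $\tau\ne0$, and exactly one factor vanishes because $c_p>c_s$. So, up to parametrization, the null bicharacteristics of $q_pq_s$ are those of $q_p$ and of $q_s$. They lie over the graphs $\{(t,\gamma(t)):t\in\mathbb R\}$ of rays.

Suppose $Mf\in H^k(D)$ for an integer $k\ge0$. We claim that $WF^{k+1}(u)$ has no point over $\{0\}\times\overline{\Omega_0}$. Otherwise it contains a whole bicharacteristic, lying over the graph of a ray $\gamma$ with $\gamma(0)\in\overline{\Omega_0}$. Since $\partial_t$ is elliptic where $\tau\neq0$, the velocity $u_t$ fails to be $H^k$ near every point $(t,\gamma(t))$. As $u_t$ is odd in $t$, it also fails to be $H^k$ near every point $(t,\gamma(-t))$. But by (V), one of these two points lies in $D$ when $t$ is slightly larger than $T$. This contradiction proves the claim.

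By finite speed, $u$ vanishes near all other points of $\{t=0\}$, and its support is compact over bounded time intervals. Thus
$$
u\in H^{k+1}\big((-\delta,\delta)\times\mathbb R^3\big)\quad\text{for some }\delta>0 .
$$

For any $f\in X$ we may take $k=0$. By Fubini's theorem there is a small $t$ with $u(t),u(2t)\in H^1$. Since $\cos(t\sqrt L)$ preserves $H^1$,
$$
f=2\cos(t\sqrt L)\,u(t)-u(2t)\in H^1 .
$$
If $Mf=0$, we may take every $k$, so the trace $f=u(0)$ is smooth. ∎

**Proposition 3.** *Assume (V). There is $C$ such that $\|f\|_{H^1}\le C\|Mf\|_{L^2(D)}$ for all $f\in X$.*

*Proof.* By Lemma 2, $X\subset H^1$. Both spaces embed continuously in $L^2$, so the closed graph theorem gives
$$
\|f\|_{H^1}\le C\big(\|Mf\|_{L^2(D)}+\|f\|_{L^2}\big),\qquad f\in X. \tag{4}
$$

Let $N=\{f\in X:Mf=0\}$. By (4) and Rellich's theorem, the $L^2$ unit ball of $N$ is precompact, so $N$ is finite dimensional. By Lemma 2, $N\subset C_c^\infty$.

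If $f\in N$ has wave $u$, then $Lf$ is supported in $\overline{\Omega_0}$ and has wave $-u_{tt}$. Hence
$$
M(Lf)=-\partial_t^2(Mf)=0 .
$$
So the symmetric operator $L$ maps $N$ to itself. By Lemma 1 it has no eigenvector in $N$. Therefore $N=\{0\}$.

By (4), it remains to show that $\|f\|_{L^2}\le C\|Mf\|_{L^2(D)}$. If this fails, there are $f_n\in X$ with $\|f_n\|_{L^2}=1$ and $Mf_n\to0$ in $L^2(D)$. By (4) and Rellich's theorem, a subsequence converges in $L^2$. Its limit is a unit vector in $N$, which is impossible. ∎

**Proof of the Theorem.** Let $f\in H^1_0(\Omega_0)$. The difference $w=u-v$ is the finite energy solution of $w_{tt}+Lw=0$ in $(0,T)\times\Omega$ with zero Dirichlet data and
$$
w(T)=P_\Omega u(T),\qquad w_t(T)=u_t(T).
$$
(Solving this problem for $w$ also shows that $v$ exists and is unique.) Its energy in $\Omega$ is conserved, and $Kf=P_{\Omega_0}w(0)$. Using (1) twice,
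$$
\|Kf\|_{H(\Omega_0)}^2\le E_\Omega(w,0)=E_\Omega(w,T)\le E_\Omega(u,T).
$$
Integrating (2), with $F=\Omega$ and $t_0=T$, over $T<t<T+1$ gives
$$
\|Mf\|_{L^2(D)}^2\le E_{\mathbb R^3\setminus\overline\Omega}(u,T).
$$
Adding the two inequalities, we obtain
$$
\|Kf\|_{H(\Omega_0)}^2+\|Mf\|_{L^2(D)}^2\le E_{\mathbb R^3}(u,T)=\|f\|_{H(\Omega_0)}^2 .
$$
By Proposition 3, $\|Mf\|_{L^2(D)}^2\ge\eta\|f\|_{H(\Omega_0)}^2$ with $\eta>0$ independent of $f$. Hence $\|K\|^2\le1-\eta<1$. Since $(I-K)f=Ag$, the series $\sum_jK^jAg$ converges to $f$. ∎

## Appendix. The standard facts of Section 2

Both arguments are classical and are included only for convenience.

**Inequality (2).** Take $c^2=\sup(3\lambda+2\mu)$. The symmetric map $\varepsilon\mapsto\sigma$ has eigenvalues $2\mu$ and $3\lambda+2\mu$, so $|\sigma|^2\le c^2\,\sigma:\varepsilon$. The energy density $e=|u_t|^2+\sigma(u):\varepsilon(u)$ therefore satisfies $2|\sigma(u)u_t|\le ce$.

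Let $\psi=\theta\big(\operatorname{dist}(x,F)-c(t-t_0)\big)$, where $\theta$ is a smooth nondecreasing step function. For $f$ in the domain of $L$, testing the equation with $\psi u_t$ gives
$$
\frac{d}{dt}\int\psi e\,dx=\int\big(\psi_te-2\,\sigma(u)u_t\cdot\nabla\psi\big)dx\le\int\big(\psi_t+c|\nabla\psi|\big)e\,dx\le0 .
$$
Integrate from $t_0$ to $t$, extend to $f\in H^1$ by density, and let $\theta$ increase to the indicator function of $(0,\infty)$.

**Propagation for $Q$ from the scalar theorem.** Write $Q=Q_0I+R$, where $Q_0$ is scalar of order 4 with principal symbol $q=q_pq_s$, and $R$ has order 3 with principal symbol $r$. Let $\Gamma$ be a compact arc of a null bicharacteristic. The scalar theorem [Hö, Theorem 26.1.4] says that if $Q_0z\in H^{m-3}$ along $\Gamma$ and $z\in H^m$ at one point of $\Gamma$, then $z\in H^m$ along $\Gamma$.

The Hamilton field $H_q$ satisfies $H_qt\neq0$ on $\Gamma$. So in a conic neighbourhood of $\Gamma$ we can solve the linear equation $H_qb=i\,br$, with $b=I$ on a time slice. The solution is invertible and homogeneous of degree 0. Let $B$ be a properly supported operator of order 0 with principal symbol $b$ near $\Gamma$. If $Qu=0$, then
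$$
Q_0Bu=\big([Q_0,B]-BR\big)u,
$$
and the operator on the right has order 2 near $\Gamma$, because $-iH_qb-br=0$.

Now suppose $u\in H^{m-1}$ along $\Gamma$ and $u\in H^m$ at one point of it. The scalar theorem, applied to the components of $Bu$, and the ellipticity of $B$ give $u\in H^m$ along $\Gamma$. Induction on $m$, starting from a sufficiently negative index, gives the statement used in Lemma 2.
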